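# A short proof of the Gendron–Tahar theorem on the isoresidual cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider meromorphic 1-forms on the Riemann sphere with a single zero, of order $a$, and $p$ labelled poles of prescribed orders. Gendron and Tahar proved that, away from the resonance arrangement, the residue map is an unramified cover of degree $a!/(a+2-p)!$. We prove this using only partial fractions and Bézout's theorem. The two factorials come from the weights on the target and on the source of a single weighted homogeneous polynomial map.

## 1. The theorem and its earlier proofs

Fix $p\ge2$ and positive integers $b_1,\dots,b_p$ with $b_1+\dots+b_p=a+2$. Let $\mathcal H=\mathcal H(a,-b_1,\dots,-b_p)$ be the space of isomorphism classes of meromorphic 1-forms on $\mathbb{CP}^1$ with one zero of order $a$ and labelled poles of orders $b_1,\dots,b_p$. (If $a=0$, the zero is a marked point.) Taking residues at the poles gives a map
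$$\operatorname{res}\colon\mathcal H\to\mathcal R_p=\Big\{\lambda\in\mathbb C^p:\sum_i\lambda_i=0\Big\}.$$
The *resonance arrangement* $\mathcal A_p\subset\mathcal R_p$ consists of those $\lambda$ with $\sum_{i\in I}\lambda_i=0$ for some nonempty proper subset $I\subset\{1,\dots,p\}$.

**Theorem** (Gendron–Tahar [GT, Theorem 1.2]). *Over $\mathcal R_p\setminus\mathcal A_p$, the map $\operatorname{res}$ is an unramified cover of degree*
$$\frac{a!}{(a+2-p)!}.$$

In [GT] residues are multiplied by $2\pi i$, which does not affect the statement.

**Earlier proofs.** I know of three routes to this count.

- Gendron and Tahar [GT] use translation surfaces, period coordinates and a contraction flow to reduce to real residues. They then encode the forms by decorated trees and count the trees.
- Chen and Prado [CP] express the degree as an intersection number on a compactification of the projectivized stratum. They evaluate it by induction, using a boundary divisor relation, $\psi$-integrals and Segre classes. They also count all resonant fibres.
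- Sugiyama works in the language of fixed points of polynomials and uses Bézout's theorem. He treats simple poles in [S1] and arbitrary orders, with unlabelled poles, in [S2]. In [S2] the higher Laurent coefficients at each pole are auxiliary unknowns. They are eliminated by a long calculation with confluent Vandermonde matrices, which he identifies as the technical crux [S2, Proposition 3.5].

The covering property is also a special case of a recent fibration theorem of Chen, Mullane, Salter and Tahar [CMST], proved with a refined multi-scale compactification and, in genus zero, with polyhedral decompositions.

**What is new.** The contribution is a proof of the whole theorem, both the covering property and the degree, with no flat geometry, compactified moduli space, induction, elimination or determinant calculation.

The idea of applying Bézout's theorem, with non-resonance ruling out degenerate solutions, is already in Sugiyama's work. The new step is to write the exact part of the form over one common denominator, as in the Hermite–Ostrogradsky method of integration, and to *keep its numerator as an unknown*. The resulting equations remain meaningful when poles collide, and each hypothesis of Bézout's theorem can be checked in a few lines. Reading a degree from weights is a classical device, familiar from the Lyashko–Looijenga map [L].

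## 2. Two standard facts

A prime denotes $d/dx$. We write $\mathbb C[x]_{<n}$ for the $n$-dimensional space of polynomials of degree less than $n$.

**Lemma 1.** *Let $z_1,\dots,z_p\in\mathbb C$ be distinct and let $E=\prod_i(x-z_i)^{e_i}$, with $e_i\ge0$. Let $g$ be a rational function vanishing at $\infty$ whose only poles are at the $z_i$, of order at most $e_i+1$ and with zero residue. Then $g=(N/E)'$ for a unique $N\in\mathbb C[x]_{<\deg E}$.*

*Proof.* The function $g$ is a linear combination of the $(x-z_i)^{-k}$ with $2\le k\le e_i+1$. Integrate term by term. Uniqueness holds because $g$ has only one primitive vanishing at $\infty$. ∎

We use Bézout's theorem in its classical form [F, §8.4]: if $n$ homogeneous polynomials of positive degrees $d_1,\dots,d_n$ have at most finitely many common zeros in $\mathbb{CP}^n$, and every common zero is transverse, then there are exactly $d_1\cdots d_n$ of them. Its weighted version is well known, but we include the deduction.

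**Lemma 2.** *Give the variables $u_1,\dots,u_n$ positive integer weights $w_1,\dots,w_n$. Let $F\colon\mathbb C^n\to\mathbb C^n$ be a polynomial map whose $j$-th component is weighted homogeneous of degree $d_j\ge1$. Suppose that $F^{-1}(0)=\{0\}$ and that $dF$ is invertible at every point of $F^{-1}(y)$. Then*
$$\#F^{-1}(y)=\frac{d_1\cdots d_n}{w_1\cdots w_n}.$$

*Proof.* The fibre $F^{-1}(y)$ is a discrete algebraic set, hence finite. For each $i$, choose $c_i\in\mathbb C$ that is not the $i$-th coordinate of any of its points. Consider the homogeneous equations
$$F_j\big(v_1^{w_1}+c_1v_0^{w_1},\dots,v_n^{w_n}+c_nv_0^{w_n}\big)=y_jv_0^{d_j}\qquad(1\le j\le n)$$
on $\mathbb{CP}^n$. They have no solution with $v_0=0$, since $F^{-1}(0)=\{0\}$. In the chart $v_0=1$, the solutions are given by $v_i^{w_i}=u_i-c_i\neq0$ with $u\in F^{-1}(y)$. Thus each $u$ gives $\prod_i w_i$ solutions, all transverse by the chain rule. By Bézout's theorem there are $\prod_j d_j$ solutions in total. ∎

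## 3. Proof of the theorem

Let $V=\{z\in\mathbb C^p:z_p=0\}$, and let $U\subset V$ be the open set where the $z_i$ are distinct. For $z\in V$ put
$$P=\prod_i(x-z_i)^{b_i},\qquad Q=\prod_i(x-z_i)^{b_i-1},\qquad m=\deg Q=a+2-p.$$

Given a form in $\mathcal H$, place its zero at $\infty$ and its last pole at $0$. It then equals $c\,dx/P$ with $z\in U$ and $c\ne0$. The only remaining coordinate changes are the scalings $x\mapsto tx$, which replace $(c,z)$ by $(t^{a+1}c,tz)$. Normalizing $c=1$ gives
$$\mathcal H=U/\mu_{a+1},$$
where the group $\mu_{a+1}$ of $(a+1)$-st roots of unity acts by scaling. The action is free because $z_1\neq0$. The residue map lifts to
$$\rho\colon U\to\mathcal R_p,\qquad \rho_i(z)=\operatorname{Res}_{x=z_i}\frac{dx}{P}.$$

### Step 1. The map $\rho$ is a local biholomorphism

Both spaces have dimension $p-1$, so it suffices to show that $d\rho$ is injective. The derivative of $1/P$ in a direction $\dot z\in V$ is
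$$g=\frac1P\sum_i\frac{b_i\dot z_i}{x-z_i}.$$
Differentiating under the integral over a small fixed circle around each $z_i$ shows that $d\rho(\dot z)$ is the vector of residues of $g$.

Suppose $d\rho(\dot z)=0$. By Lemma 1, $g=(C/P)'$ for a polynomial $C$ such that $C/P$ vanishes at $\infty$. At $\infty$ we have $g=O(x^{-a-3})$, hence $C/P=O(x^{-a-2})$. Since $\deg P=a+2$, the polynomial $C$ is constant. Therefore
$$g=-\frac1P\sum_i\frac{b_i\,C}{x-z_i},$$
so $\dot z_i=-C$ for all $i$. As $\dot z_p=0$, we get $\dot z=0$.

### Step 2. Each non-resonant fibre of $\rho$ has $(a+1)!/m!$ points

Fix $\lambda\in\mathcal R_p\setminus\mathcal A_p$. For any $z\in V$, *with coincidences allowed*, and any $N=\nu_1x^{m-1}+\dots+\nu_m\in\mathbb C[x]_{<m}$, define $\Phi=\Phi(z,N)$ by
$$\frac{\Phi}{P}=\Big(\frac NQ\Big)'+\sum_i\frac{\lambda_i}{x-z_i}.\tag{$*$}$$
(If $m=0$, then $N=0$.) Explicitly,
$$\Phi=N'\prod_j(x-z_j)+\sum_i\big(\lambda_iQ-(b_i-1)N\big)\prod_{j\ne i}(x-z_j),$$
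which is a polynomial in $x$, the $z_i$ and the $\nu_k$. The right side of $(*)$ is $O(x^{-2})$ at $\infty$, because $\deg N<\deg Q$ and $\sum_i\lambda_i=0$. Hence $\deg_x\Phi\le a$. We thus have a polynomial map
$$\Phi\colon V\times\mathbb C[x]_{<m}\longrightarrow\mathbb C[x]_{<a+1}$$
between spaces of the same dimension $(p-1)+m=a+1$.

Give $x$ and the $z_i$ weight $1$, and give $\nu_k$ weight $k$. Then $N$ and $Q$ have weight $m$, so $\Phi$ has weight $a+1$, and its coefficient of $x^{a+1-j}$ has weight $j$. The map $\Phi$ is therefore weighted homogeneous, with
$$\text{source weights }\ \underbrace{1,\dots,1}_{p-1},\ 1,2,\dots,m\qquad\text{and degrees }\ 1,2,\dots,a+1.$$
We check three properties.

**(i) $\Phi^{-1}(0)=\{0\}$.** Suppose $\Phi(z,N)=0$, and let $I=\{i:z_i=0\}$. This set contains $p$. Taking the residue of $(*)$ at $0$ gives $\sum_{i\in I}\lambda_i=0$. By non-resonance, $I=\{1,\dots,p\}$, that is, $z=0$. Now $(*)$ reads $(N/Q)'=0$. Since $N/Q$ vanishes at $\infty$, we get $N=0$.

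**(ii) The projection $(z,N)\mapsto z$ is a bijection $\Phi^{-1}(1)\to\rho^{-1}(\lambda)$.** Suppose $\Phi(z,N)=1$. Consider a point at which exactly $r\ge1$ of the $z_i$ lie, and let $e$ be the order of vanishing of $Q$ there. The left side of $(*)$ has a pole of order $e+r$ at this point, and the right side has a pole of order at most $e+1$. So $r=1$, which shows that $z\in U$. Taking residues in $(*)$ then gives $\rho(z)=\lambda$.

Conversely, suppose $\rho(z)=\lambda$. Lemma 1, applied to $1/P-\sum_i\lambda_i/(x-z_i)$ with $E=Q$, gives a unique $N$ with $\Phi(z,N)=1$.

**(iii) $d\Phi$ is invertible at every point of $\Phi^{-1}(1)$.** Let $(\dot z,\dot N)$ lie in the kernel of $d\Phi$ at such a point. In this direction, $\Phi/P$ and $1/P$ have the same derivative. By $(*)$, the residues of $\Phi/P$ are constantly equal to $\lambda$ on $U\times\mathbb C[x]_{<m}$. Hence $d\rho(\dot z)=0$, and Step 1 gives $\dot z=0$. Differentiating $(*)$ now gives $(\dot N/Q)'=0$, so $\dot N=0$.

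By (i) and (iii), Lemma 2 applies to $\Phi$. Together with (ii), it gives
$$\#\rho^{-1}(\lambda)=\#\Phi^{-1}(1)=\frac{1\cdot2\cdots(a+1)}{1\cdot 2\cdots m}=\frac{(a+1)!}{m!}.$$

### Step 3. Conclusion

Pass to the quotient by the free action of $\mu_{a+1}$. By Step 1, $\operatorname{res}$ is a local biholomorphism. By Step 2, each of its fibres over $\mathcal R_p\setminus\mathcal A_p$ has exactly
$$D=\frac{(a+1)!}{(a+1)\,m!}=\frac{a!}{(a+2-p)!}$$
points.

Given $\lambda\notin\mathcal A_p$, choose disjoint neighbourhoods of its $D$ preimages, each mapping biholomorphically onto the same neighbourhood $W\subset\mathcal R_p\setminus\mathcal A_p$ of $\lambda$. They contain $D$ preimages of every point of $W$, so their union is all of $\operatorname{res}^{-1}(W)$. Thus $\operatorname{res}$ is an unramified cover of degree $D$ over $\mathcal R_p\setminus\mathcal A_p$. ∎

## 4. An example

Take $(b_1,b_2,b_3)=(1,1,2)$. Then $a=2$, $m=1$, $Q=x$, and $N=\nu$ is a constant. We find
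$$\Phi=(\lambda_1z_1+\lambda_2z_2-\nu)\,x^2+\big(\nu(z_1+z_2)-(\lambda_1+\lambda_2)z_1z_2\big)\,x-\nu z_1z_2 .$$
The equation $\Phi=1$ is equivalent to
$$\nu=\lambda_1z_1+\lambda_2z_2,\qquad\lambda_1z_1^2+\lambda_2z_2^2=0,\qquad\nu z_1z_2=-1.$$
Non-resonance means $\lambda_1\lambda_2(\lambda_1+\lambda_2)\neq0$. In that case the first two equations define two lines through the origin, and the third cuts out three points on each. These $6=3!/1!$ points form two $\mu_3$-orbits, so the cover has degree $2$, as the theorem states.
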